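\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mt}{m_{\rm tot}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact fragmentation laws for a circular disc\\ with weakest-link crack growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The break-up of a disc struck at one point is studied in a cell model in which the damage always advances through the weakest adjacent cell, until an energy $E$ has been dissipated. We prove that in a single large sample the number of fragments of mass at least $m$ is $(1+o(1))E\nu(m)$, simultaneously for all masses well below an explicit cut-off. The function $\nu$ depends neither on $E$ nor on the radius $R$, and it gives the mass exponent $\tau=187/96=1.948$. The same law holds below, at and above the transition from damage to fragmentation, which takes place at $E_c=R^{91/48+o(1)}$. We also determine the largest fragment on both sides of the transition and show that the cut-off has Mott's stretched exponential form. Simulations of struck discs gave $\tau=1.92$ and $1.93$, and a ratio $2.06$ of critical energies for two radii for which the exponent $91/48$ gives $2.16$.
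\end{abstract}

\section{Introduction}
\label{intro}

Brittle bodies break under impact in settings as different as ore crushing and asteroid collisions, and the debris has remarkably regular statistics. The number $N(m)$ of fragments of mass at least $m$ often behaves as
\begin{equation}
N(m)\sim m^{1-\tau},
\end{equation}
so that the mass histogram decays as $m^{-\tau}$. There is also a critical energy, below which the target is only damaged and above which it is destroyed \cite{kun}.

Following experiments on plates \cite{kadono}, Behera, Kun, McNamara and Herrmann \cite{behera} simulated a disc of polygons and beams hit on its rim. For two radii they measured $\tau=1.93$ and $1.92$, and they found that the critical energy per unit mass was nearly the same in both cases. Their data could not decide whether $\tau$ equals $2$, and they left the form of the cut-off open. Later simulations of thin plates gave exponents that vary with the energy \cite{pal}.

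Table~\ref{tab} lists the main predictions in two dimensions. The theories built on merging cracks give $\tau=3/2$ \cite{astrom,spahn} or, in Dhar's exactly solved model, $4/3$ \cite{dhar}. In solvable cascade models the exponent is an adjustable quantity \cite{yamamoto}. The work closest to ours was not concerned with impact. Hu, Ziff and Deng \cite{hu} obtained the exponent $187/96$ for the holes of the largest critical percolation cluster, by a scaling argument supported by simulations. They also noted that the relative size of the largest hole jumps at the threshold. The value $187/96$ is therefore theirs. Related rigorous results concern the volume of the invasion cluster \cite{zhang,jarai}, the hole containing a given point near criticality \cite{bkn}, and box counts of the continuum cluster \cite{miller}.

\begin{table}[t]
\caption{\label{tab}Mass exponents for planar systems, and how they were obtained.}
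\centering
\begin{tabular}{llc}
\hline
{\bf System}&{\bf Method}&{\bf Exponent $\tau$}\\
\hline
Struck disc \cite{behera}&simulation&1.92--1.93\\
Struck thin plate \cite{pal}&simulation&1.7--2.4\\
Branching and merging cracks \cite{astrom}&scaling argument&$3/2$\\
Directed cracks, steady state \cite{dhar}&exact solution&$4/3$\\
Holes of a critical cluster \cite{hu}&scaling, simulation&$187/96$\\
Struck disc, weakest-link growth&proof (this paper)&$187/96$\\
\hline
\end{tabular}
\end{table}

In the present paper we keep the finite disc, the point of impact and the unbreakable cells of Ref.~\cite{behera}, and we replace the elastic dynamics by the weakest-link rule of invasion percolation \cite{wilkinson}. This rule has been used before for fracture networks \cite{norris}. It contains no parameter that could be tuned to a critical value. We derive the mass distribution, the critical energy, the largest fragment and the cut-off. The mass distribution is obtained up to a factor $1+o(1)$, in a single sample, and for all energies between that of one cell and that of the whole disc. We know of no earlier proof of the exponent $187/96$, nor of an impact model for which these quantities have all been derived. The theorems concern this cell model, and not the molecular dynamics of Ref.~\cite{behera}.

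The model and the known results that we use are given in Sec.~\ref{model}. Section~\ref{crack} describes how the damage spreads. The transition and the mass distribution are treated in Sec.~\ref{results}.

\section{The model}
\label{model}

The cells are hexagons of unit mass, centred on the sites of the triangular lattice. The disc $D$ consists of the cells within Euclidean distance $R$ of the origin, where $R$ is an integer, and $\mt=|D|$. The cells have independent strengths $u_x$ with a common continuous distribution. Only their order matters, so we take them uniform on $[0,1]$. For convenience, cells outside $D$ are given strengths as well.

The projectile makes one cell $o\in D$ fail. For a lateral impact $o$ is on the rim, but any position is allowed. At each later step, the weakest intact cell of $D$ that is adjacent to a failed cell fails. A failing cell loses all its bonds and becomes dust, which costs one unit of energy. The process stops when $E$ cells have failed, and we call the set $I$ of these cells the \emph{damage}. The \emph{fragments} are the connected components of $D\setminus I$. Their two largest masses are $m_1\ge m_2$.

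From now on distances are measured in the maximum norm of the lattice coordinates. We write $B(x,r)$ for the box of radius $r$ about $x$, and $A(x;r,r')=B(x,r')\setminus B(x,r)$. Then $B(0,R/2)\subset D$ and $\diam D\le3R$. Rounding of lengths is suppressed. Averages are written $\av{\cdot}$, with $\av{X;U}=\av{X\one_U}$. The positive constants $c,C$ may change from line to line. They may depend on an error probability $\eps$ and a test function $\varphi$ once these are fixed, but never on $R$, $o$, $E$ or $m$. The symbol $\asymp$ means equality up to such constants.

\subsection{Characteristic scales}

At level $p$, a cell is \emph{black} if $u_x\le p$ and \emph{white} otherwise. If no level is named, it is the critical one, $p=1/2$. An \emph{arm} of length $r$ is a path of one colour from a cell to distance $r$. Let $\pi(r)$ be the probability of a black arm, with $\pi(0)=1$, and put
\begin{equation}
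s(r)=r^2\pi(r),\qquad E_c=s(R).
\end{equation}
The energy defines a cut-off length $\xi\le R$ and a length $\rho$, which will be the extent of the damage:
\begin{equation}
\begin{array}{lll}
\xi=\min\{r\ge1: s(r)\ge E\},&\rho=\xi,&\mbox{if }E\le E_c,\\[2pt]
\xi=\min\{r\ge1: R^2\pi(r)\le E\},&\rho=R,&\mbox{if }E>E_c.
\end{array}
\end{equation}
In both cases $E\asymp\rho^2\pi(\xi)$. The length $\xi$ is large exactly when $1\ll E\ll\mt$.

\subsection{Known results on percolation}

We use Harris' inequality and the following facts. Statements (P1)--(P4) belong to the Russo--Seymour--Welsh theory and Kesten's near-critical theory \cite{kesten}; see Ref.~\cite{nolin} for the triangular lattice. Here $a\in(0,1]$ is an absolute constant and $1\le r\le r'$.

\begin{itemize}
\item[(P1)] A rectangle of fixed shape is crossed by a path of either given colour with probability at least $c$. The annulus $A(x;r,r')$ contains a black circuit around $B(x,r)$ with probability at least $1-C(r/r')^a$.

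\item[(P2)] A black path crosses $A(x;r,r')$ with probability $\asymp\pi(r')/\pi(r)$, and
$c(r/r')^{1/2}\le\pi(r')/\pi(r)\le C(r/r')^a$.

\item[(P3)] The probability $\pi_4(r)$ of four arms of alternating colours satisfies $r^2\pi_4(r)\le C(r/r')^a\,r'^2\pi_4(r')$. There are levels $p^\pm(r)=1/2\pm w(r)$, with $w$ non-increasing and $w(r)\asymp1/(r^2\pi_4(r))$, with the following property. At all levels between $p^-(r)$ and $p^+(r)$, and on scales up to a constant times $r$, (P1) and (P2) remain true, four alternating arms of length $n$ have probability at most $C\pi_4(n)$, and three alternating arms cross a half-plane annulus of radii $d<n$ with probability at most $C(d/n)^2$.

\item[(P4)] At level $p^+(r)$ a cell has an infinite black arm with probability at least $c\pi(r)$, and a box of side $n\ge t$ contains a white path of diameter at least $t$ with probability at most $C(n/t)^2e^{-ct/r}$. The last bound also holds for black paths at level $p^-(r)$.

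\item[(P5)] $\pi(r)=r^{-5/48+o(1)}$ \cite{lsw}. In a disc with black exterior, the rescaled collection of loops separating black from white converges in law as the disc grows. Almost surely the limit has finitely many loops above any given diameter, and no non-trivial loop passes through a given point \cite{camia}.
\end{itemize}

By (P5), $E_c=R^{91/48+o(1)}$. By (P2),
\begin{equation}
\label{growth}
s(r')/s(r)\ge c(r'/r)^{3/2},\qquad \sum_{y\in B(0,r)}\pi(|y|)\le Cs(r).
\end{equation}
At levels between $1/2$ and $p^+(r)$, two cells at distance $d$ both have black arms of length $r$ with probability at most $C\pi(r)\pi(\min(d,r))$. This follows by applying (P2) in disjoint annuli. Hence the number $V$ of cells with such an arm in a box of side $r$ satisfies
\begin{equation}
\label{second}
\av V\asymp s(r),\qquad \av{V^2}\le Cs(r)^2 .
\end{equation}

\section{Fragmentation process and spreading of the damage}
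\label{crack}

A \emph{$p$-cluster} is a connected component of the cells of $D$ that are black at level $p$. It is \emph{large} if its diameter is at least $R/4$. It is \emph{incomplete} if it meets $I$ without being contained in $I$.

\begin{lemma}
\label{dyn}
(i) If a $p$-cluster $K$ is not contained in $I$, then $I\subset K\cup F$, where $F$ is the component of $D\setminus K$ containing $o$ (empty if $o\in K$).
(ii) For each $p$, at most six $p$-clusters are incomplete.
\end{lemma}

\begin{proof}
(i) The damage stays in $F$ until it enters $K$. After that a black cell of $K$ is always available, so only black cells fail. A black neighbour in $D$ of $K\cup F$ belongs to $K\cup F$.

(ii) Let $y$ be the last white cell to fail, or $y=o$ if there is none. Just before $y$ failed, no intact black cell was adjacent to the damage, so no cluster was incomplete. All later failures lie in clusters that contain or touch $y$.
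\end{proof}

\begin{lemma}
\label{geo}
Let $K$ be a $p$-cluster and $F$ a component of $D\setminus K$. The cells of $F$ adjacent to $K$ form a connected white set $\partial F$, and
$1+\diam\partial F\ge c_0\min(\diam F,\diam K)$ with an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
The hexagons of $D$ form a Jordan domain, and both $F$ and $D\setminus F$ are connected. Their common boundary is therefore a single loop or cross-cut, and $\partial F$ consists of the cells along one side of it. A loop or cross-cut of diameter $t$ in a disc leaves on one of its sides a region of diameter at most $C(t+1)$. That region contains $F$ or $K$.
\end{proof}

Thus, if $K$ is large and the component of $x$ in $D\setminus K$ has diameter $t'\ge C$, then $B(x,t')$ contains a white path of diameter $ct'$. Summing (P4) over dyadic values $t'\ge t$ gives
\begin{equation}
\label{comp}
P\left(\begin{array}{c}\mbox{some large $p^+(r)$-cluster leaves $x$}\\ \mbox{in a component of diameter at least $t$}\end{array}\right)\le Ce^{-ct/r}.
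\end{equation}

\begin{lemma}
\label{good}
For each $\eps>0$ there are a small $\delta_0>0$ and large $\Lambda,\xi_0$ such that, for $\xi\ge\xi_0$, the following event $U$ has probability at least $1-\eps$. At level $p_0=p^+(\delta_0\xi)$ there is a large cluster $K_0$ with more than $E$ cells, and $I\subset B(o,\Lambda\rho)$.
\end{lemma}

\begin{proof}
The constants in this proof are absolute. Put $r=\delta_0\xi$ and $t=\sqrt{rR}$, so that $R/t=t/r\ge\delta_0^{-1/2}$. Let $X$ count the cells of $B(0,R/4)$ with a black arm of length $t$ at level $p_0$. By (P4), $\av X\ge cR^2\pi(r)$. Only pairs within distance $2t$ contribute to the variance, which is at most $CR^2t^2\pi(r)^2$. For small $\delta_0$, Chebyshev's inequality and (P2) give, with probability close to one,
\[
X\ge cR^2\pi(r)\ge c\,\delta_0^{-a}R^2\pi(\xi)>E .
\]
By (P4), with probability close to one $D$ also has no white path of diameter $c_0t/2$. Then $B(0,R/4)$ has a black crossing, whose cluster $K_0$ is large. By Lemma~\ref{geo} all components of $D\setminus K_0$ have diameter less than $t$. So $K_0$ contains all the cells counted by $X$.

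The inclusion $I\subset B(o,\Lambda\rho)$ is trivial if $\Lambda\rho\ge3R$. We may thus assume $\rho=\xi$ and $\Lambda\xi<3R$. Fix a large constant $C_1$. For $C\le n\le cR$ consider the following three conditions at the critical level:
\begin{itemize}
\item $D\cap A(o;n/2,C_1^2n)$ contains a connected black set that meets $B(o,n)$, has diameter at least $C_1^2n/2$ and has at least $cs(n)$ cells;
\item $A(o;C_1n,2C_1n)$ contains a black circuit;
\item $A(o;C_1^2n,2C_1^2n)$ contains a white circuit.
\end{itemize}
They hold together with probability at least $c$. Indeed, by (\ref{second}), with probability at least $c$ a box of side $n$ well inside $D\cap A(o;n/2,C_1^2n)$ has $cs(n)$ cells with black arms of length $4n$. A circuit around the box joins these arms. This circuit and the other required paths are supplied by (P1), Harris' inequality and independence.

Suppose that the conditions hold for some $n\ge C\xi$, so that $cs(n)>E$. Let $K$ be the cluster of the black set. It lies inside the white circuit, and $I\subset K\cup F$ by Lemma~\ref{dyn}. If $F$ is not empty, $\partial F$ has a cell on a short path in $D$ from $o$ to $K$, and so $\partial F$ lies inside the black circuit. For large $C_1$, Lemma~\ref{geo} now gives $\diam F\le5C_1n/c_0$. Hence $I\subset B(o,2C_1^2n)$.

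The conditions for $n=(8C_1^2)^j$ are independent. At least $c\ln\Lambda-C$ of these scales are admissible and satisfy $2C_1^2n\le\Lambda\xi$. It remains to take $\Lambda$ large.
\end{proof}

From now on $\eps$ and $U$ are fixed and $\xi\ge\xi_0$. The next lemma bounds the chance that the damage reaches a box, without looking inside the box. Its decomposition into levels follows J\'arai \cite{jarai}. Put $d(x)=\min(|x-o|,\delta_0\xi)$.

\begin{lemma}
\label{hit}
For each $x$ and $r\ge1$ there is an event $H(x,r)$, determined by the strengths outside $B(x,r)$, which occurs whenever $U$ occurs and $I$ meets $B(x,r)$. It satisfies
$P(H(x,r))\le C\pi(d(x))/\pi(r)$.
\end{lemma}

\begin{proof}
Write $d=d(x)$. If $d\le Cr$, take the sure event. Otherwise let $r_j=2^{-j}d$ for $1\le j\le n$, where $n$ is the last index with $r_n\ge2r$. At level $p^+(r_j)\ge p_0$ define two events. The event $A_j$ says that a black path crosses $A(x;r,r_j)$. The event $W_j$ says that, for some $t\ge d/2$, the set $B(o,t)\setminus B(x,r)$ contains a white path of diameter $ct$.

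Suppose that $U$ occurs and $I$ meets $B(x,r)$. Let $K_j$ be the $p^+(r_j)$-cluster containing $K_0$. By Lemma~\ref{dyn}, the box meets $K_j$ or the component of $o$ in $D\setminus K_j$. In the first case $A_j$ occurs. In the second case that component has diameter $t\ge d/2$, and Lemma~\ref{geo} gives a white path with diameter of order $t$. Since $d>Cr$, a piece of it of comparable diameter avoids $B(x,r)$, so $W_j$ occurs. We may therefore take $H(x,r)=\bigcap_j(A_j\cup W_j)$.

This event is contained in $A_1\cup\bigcup_{j\ge2}(W_{j-1}\cap A_j)\cup W_n$. The $W_j$ increase with the strengths and the $A_j$ decrease. Moreover $P(W_j)\le Ce^{-c2^j}$ by (P4). Harris' inequality and (P2) give
\[
P(H(x,r))\le C\sum_{j}e^{-c2^j}2^{j/2}\frac{\pi(d)}{\pi(r)}+Ce^{-cd/r}\le C\frac{\pi(d)}{\pi(r)}.\qedhere
\]
\end{proof}

We use the lemma together with the following consequence of (\ref{growth}):
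\begin{equation}
\label{sum}
\sum_{x\in B(o,2\Lambda\rho)}\pi(d(x))\le C\rho^2\pi(\xi)\le CE .
\end{equation}
As a first application, let $1\le m\le\xi^2$. A fragment of mass at least $m$ has at least $cm$ cells within distance $2\sqrt m$ of $I$. For either all its cells are within $\sqrt m$ of $I$, or it has a cell at distance $\sqrt m$ from $I$ and contains all cells of $D$ fewer than $\sqrt m$ steps from that one. Lemma~\ref{hit} and (\ref{sum}) then give
\begin{equation}
\label{tail}
\av{N(m);U}\le CE/s(\sqrt m).
\end{equation}

\section{Results}
\label{results}

\subsection{Transition from damage to fragmentation}

Let $\Phi(m)$ be the fraction of $\mt$ carried by fragments of mass at least $m$.

\begin{theorem}
\label{trans}
For each $\eps>0$ there are $C$ and $\xi_0$ such that, for $\xi\ge\xi_0$, each of the following holds with probability at least $1-\eps$.
\begin{itemize}
\item[(i)] If $E\le E_c$, then $\xi^2/C\le m_2\le\mt-m_1\le C\xi^2$.
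\item[(ii)] If $E>E_c$, then $m_2\ge\xi^2/C$ and
\[
C^{-1}\xi^2\ln^2(2R/\xi)\le m_1\le C\xi^2\ln^2(2R/\xi).
\]
\item[(iii)] If $E>E_c$ and $1\le m\le C^{-1}\xi^2\ln^2(2R/\xi)$ is given, then
\[
C^{-1}e^{-C\sqrt m/\xi}\le\Phi(m)\le Ce^{-\sqrt m/(C\xi)} .
\]
\end{itemize}
\end{theorem}

The cut-off in (iii) is exponential in $\sqrt m$. This is the form proposed by Mott and Linfoot \cite{mott}.

\begin{proof}
We use Theorem~\ref{mass} below, whose proof does not depend on this subsection. Since $E\ge cs(\xi)$, it gives $N(\delta\xi^2)\ge cs(\xi)/s(\sqrt\delta\,\xi)\ge2$ for small $\delta$. So $m_2\ge\delta\xi^2$ with probability close to one.

If $E\le E_c$ and $U$ occurs, all cells of $D$ farther than $C\Lambda\xi$ from $o$ lie in one fragment. This proves (i). If $E>E_c$ and $R/\xi$ is bounded, (ii) and (iii) follow from $\delta\xi^2\le m_1\le\mt$ by enlarging $C$. So assume that $L=\ln(R/\xi)$ is large.

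For the upper bounds, put $r=\Lambda_1\xi$ with a large constant $\Lambda_1$. By (P4) and Lemma~\ref{geo}, with probability close to one there is a large $p^+(r)$-cluster $K$, and all components of $D\setminus K$ have diameter at most $C\xi L$. If $K$ is not contained in $I$, Lemma~\ref{dyn} gives
\[
E\le|K|+|I\cap B(o,C\xi L)| .
\]
Every cell of $K$ has an arm of length $r$, so the mean of the first term is at most an absolute constant times $\Lambda_1^{-a}E$. By Lemma~\ref{hit}, the mean of the second term on $U$ is at most $Cs(\xi)L^2\le CE(\xi L/R)^2$. By Markov's inequality, $K\subset I$ with probability close to one. Every fragment then lies in a component of $D\setminus K$, so $m_1\le C\xi^2L^2$. The upper bound in (iii) follows from (\ref{comp}) with $t=c\sqrt m$ and Markov's inequality.

For the lower bounds, note that by Lemma~\ref{dyn} and (\ref{comp}), with probability close to one $I\subset K_0\cup B(o,R/10)$. Put $t=\max(\sqrt m,\xi)$, and place $c(R/t)^2$ disjoint boxes $B(z,2t)$ in $D\setminus B(o,R/10)$. By (P3) and Harris' inequality, $A(z;t,2t)$ contains a white circuit at level $p_0$ with probability at least $e^{-Ct/\xi}$, since $Ct/\xi$ crossings on the scale $\delta_0\xi$ produce one. The damage cannot cross such a circuit, so $B(z,t)$ then lies in one fragment.

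These events are independent. For $t\le c\xi L$ their expected number is at least $cR/(\xi L^2)$, which is large. With probability close to one, at least half the expected number occur. This gives the lower bound in (iii), and the choice $t=c\xi L$ gives that in (ii).
\end{proof}

Reference~\cite{behera} defines the critical energy by the maximum of $\av{m_2}$ or of $\av{M_2/M_1}$. Here $M_k$ is the sum of the $k$th powers of all fragment masses but the largest, and we set $0/0=0$.

\begin{corollary}
For large $R$, every energy that maximizes $\av{m_2}$ or $\av{M_2/M_1}$ lies between $cE_c$ and $CE_c$, where $E_c=R^{91/48+o(1)}$. Moreover, in probability,
\begin{align}
\mt-m_1&=E^{96/91+o(1)}&&\mbox{for }1\ll E\le E_c,\\
m_1/\mt&=(E/E_c)^{-96/5+o(1)}&&\mbox{for }E_c\ll E\ll\mt.\label{beta}
\end{align}
\end{corollary}

\begin{proof}
We have $m_2^2/\mt\le M_2/M_1\le m_2\le\min(m_1,\mt-m_1)$, and $m_1$ is non-increasing in $E$. At $E=E_c$ both averages are at least $cR^2$, because $\xi\asymp R$. Apply Theorem~\ref{trans} at $E=\eta E_c$ and at $E=E_c/\eta$, choosing first $\eps$ and then $\eta$ small. By monotonicity both averages are smaller than $cR^2$ outside this interval. Finally, by (\ref{rv}) below, $\pi$ is comparable to a regularly varying function of index $-5/48$. Thus $E=\xi^{91/48+o(1)}$ in the first regime and $E/E_c\asymp\pi(\xi)/\pi(R)=(R/\xi)^{5/48+o(1)}$ in the second.
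\end{proof}

The critical energy per unit mass therefore decreases with size, but only as $R^{-5/48+o(1)}$. For every fixed value of $E/E_c$ at least two fragments are macroscopic, so the width of the transition is of the same order as $E_c$.

\subsection{The fragment mass distribution}

\begin{theorem}
\label{mass}
There is a non-increasing function $\nu(m)$, independent of $R$, $o$ and $E$, with
\begin{equation}
\label{rv}
\nu(m)\asymp\frac1{s(\sqrt m)},\qquad
\lim_{m\to\infty}\frac{\nu(\lambda m)}{\nu(m)}=\lambda^{-91/96}\quad(\lambda>0),
\end{equation}
and with the following property. For each $\eps>0$ there is $\delta>0$ such that, for all $R$, $o$ and $E$,
\begin{equation}
P\left(\left|\frac{N(m)}{E\nu(m)}-1\right|\le\eps\ \mbox{ for all integers }1\le m\le\delta\xi^2\right)\ge1-\eps .
\end{equation}
\end{theorem}

In particular, the logarithmically binned histogram of a single sample has exponent $\tau=187/96$ throughout the range $1\ll m\ll\xi^2$. Energy and size affect only the number of fragments and the cut-off. By Theorem~\ref{trans}, the law cannot extend to masses much larger than $\xi^2$.

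The proof fills the next three subsections. We construct $\nu$ as a number of holes per cell in critical percolation. We then show that this ratio is realized in most boxes of intermediate size. Finally we show that, in most of the boxes it reaches, the damage is almost a critical cluster. The first two steps adapt ideas of Kesten \cite{iic} and of Garban, Pete and Schramm \cite{gps}.

\subsection{The limiting distribution}

Let $\Omega$ be a finite set of cells, and declare all cells outside $\Omega$ black. Let $G$ be the infinite black cluster. The \emph{hole} $F(x)$ is the component of the complement of $G$ containing $x$, and is empty if $x\in G$. The boundaries of the holes are the outermost interface loops. We write $P_\Omega$ for the law at the critical level.

\begin{lemma}
\label{couple}
Let $\Omega,\Omega'\supset B(z,Jr)$. Condition $P_\Omega$ and $P_{\Omega'}$ on the event that $G$ meets $B(z,r)$. The two laws can be coupled so that, with probability at least $1-CJ^{-a}$, the holes $F(x)$ agree for all $x\in B(z,r)$.
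\end{lemma}

\begin{proof}
Take a third, unconditioned colouring. Explore it from the outside of $B(z,Jr)$ inwards, until its outermost black circuit $\Gamma$ in $A(z;r,Jr)$ is found. This reveals no cell inside $\Gamma$. Reveal the same cells in the two conditioned colourings, using one uniform variable per cell for all three.

By Harris' inequality, each new cell of a conditioned colouring is black with probability at least $1/2$. So $\Gamma$ is black in all three colourings. The conditioning event then factorizes: $\Gamma$ is joined to the exterior, and $\Gamma$ is joined to $B(z,r)$. Hence the two conditioned laws inside $\Gamma$ coincide, and we sample them identically. By (P1), $\Gamma$ exists with probability at least $1-CJ^{-a}$.
\end{proof}

For an integer $t\ge1$ define
\begin{equation}
f(t)=\lim_{\Omega}\frac{P_\Omega(|F(0)|=t)}{t\,P_\Omega(0\in G)},\qquad \nu(m)=\sum_{t\ge m}f(t),
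\end{equation}
where $\Omega$ exhausts the lattice. Both events imply that $G$ meets $B(0,t)$, and given this the second has probability bounded below. So the limit exists by Lemma~\ref{couple}.

A \emph{test function} is a Lipschitz function $\varphi$ with compact support in $(0,\infty)$. For real $m\ge1$ put $\ell=\lceil\sqrt m\,\rceil$ and
\[
\nu_\varphi(m)=\sum_t\varphi(t/m)f(t),\qquad g(t)=\varphi(t/m)/t,\qquad g(0)=0 .
\]
Then $|g|\le C/m$, and $g$ has Lipschitz constant at most $C/m^2$. For a block $b$ of $\ell\times\ell$ cells with centre $x_b$, let
\[
Y_b=\sum_{x\in b}\bigl[g(|F(x)|)-\nu_\varphi(m)\one_{x\in G}\bigr].
\]
Let $r=C_\varphi\ell$, and let $A_b$ be the event that $G$ meets $B(x_b,r)$. We take $C_\varphi$ so large that all terms of $Y_b$ vanish unless $A_b$ occurs. Let $T_b=1+V_b/s(\ell)$, where $V_b$ counts the cells of $b$ with a black arm of length $\ell$.

\begin{lemma}
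\label{nu}
We have $|\nu_\varphi(m)|\le C/s(\ell)$. If $\Omega\supset B(x_b,Jr)$ with $J\ge2$, then
\begin{equation}
\label{mean}
|Y_b|\le CT_b\one_{A_b},\qquad |\av{Y_b}_\Omega|\le CJ^{-a/2}P_\Omega(A_b).
\end{equation}
Moreover, (\ref{rv}) holds.
\end{lemma}

\begin{proof}
Let $\alpha_\Omega$ and $\beta_\Omega$ be the means of $\sum_{x\in b}g(|F(x)|)$ and of $|G\cap b|/s(\ell)$, conditioned on $A_b$. Clearly $|\alpha_\Omega|\le C$. The event $A_b$ implies that a black path from the exterior reaches a neighbour of $B(x_b,r)$ without entering this box. That event is independent of $T_b$ and has probability at most $2P_\Omega(A_b)$. Hence $\av{T_b^2\mid A_b}\le C$ by (\ref{second}), and $\beta_\Omega\le C$.

Conversely, a cell $x\in b$ belongs to $G$ if $A_b$ occurs, $x$ has a black arm to the boundary of $B(x_b,2r)$, and $A(x_b;r,2r)$ has a black circuit. So $\beta_\Omega\ge c$ by Harris' inequality.

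By Lemma~\ref{couple} and the Cauchy--Schwarz inequality, $\alpha_\Omega$ and $\beta_\Omega$ are within $CJ^{-a/2}$ of their limits $\alpha$ and $\beta$. The definition of $f$ and translation invariance give $\alpha/\beta=s(\ell)\nu_\varphi(m)$. This proves the bound on $\nu_\varphi$ and (\ref{mean}). Summing over dyadic masses with (\ref{growth}) gives $\nu(m)\le C/s(\ell)$.

Fix a test function $0\le\varphi_0\le1$ supported in $[1,400]$ and equal to $1$ on $[4,196]$. Given $A_b$, the same gluing shows that, with probability at least $c$, there are a circuit of $G$ in $A(x_b;2\ell,3\ell)$ and a white circuit in $A(x_b;\ell,2\ell)$. Then $b$ lies in a hole with mass between $4m$ and $196m$. So $\alpha_\Omega(\varphi_0)\ge c$, and
\begin{equation}
\label{order}
\nu(m)\asymp\nu_{\varphi_0}(m)\asymp1/s(\ell)=m^{-91/96+o(1)} .
\end{equation}

Now use a common $r$ for $\varphi$ and $\varphi_0$, and let $\Omega$ be the Euclidean disc of radius $2Jr$ about $x_b$. Uniformly in $m$,
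\[
\frac{\nu_\varphi(m)}{\nu_{\varphi_0}(m)}=\frac{\alpha_\Omega(\varphi)}{\alpha_\Omega(\varphi_0)}+O(J^{-a/2}).
\]
We claim that the ratio on the right converges as $m\to\infty$ at fixed $J$. Up to a constant factor, $|F(x)|$ is the largest area enclosed by a loop around $x$. The limiting loops in (P5) miss any given point, and so have zero area. Winding numbers about points off the limiting loops converge, and hence so do the enclosed areas. Thus $|F(x)|/m$ converges in law at each rescaled position $x$. By dominated convergence, $\sum_{x\in b}\av{g(|F(x)|)}_\Omega$ converges. For $\varphi_0$ the limit is positive, because $P_\Omega(A_b)\ge cJ^{-1/2}$. This proves the claim.

Since $J$ is arbitrary, $\nu_\varphi(m)/\nu_{\varphi_0}(m)$ converges for every test function. The limit is $\int\varphi\,d\mu$ for a non-zero measure $\mu$. Taking $\varphi(t)=\varphi_0(t/\lambda)$ shows that $\nu_{\varphi_0}$ is regularly varying, and (\ref{order}) identifies the index as $-91/96$. Consequently $\mu$ is homogeneous, and $d\mu\propto t^{-187/96}dt$. By (\ref{order}) and (\ref{growth}), $\nu(Mm)/\nu_{\varphi_0}(m)\le CM^{-3/4}$ for all $M\ge1$. Therefore $\nu(m)/\nu_{\varphi_0}(m)\to\mu([1,\infty))$, and (\ref{rv}) follows.
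\end{proof}

\subsection{Holes in a box of intermediate size}

Let $Q$ be a tile of side $k$ and centre $z$ made of blocks $b$. Let $\Omega=B(z,k')$, where $k/\ell$ and $k'/k$ are large, and put $X_Q=\sum_{b\subset Q}Y_b$.

\begin{lemma}
\label{lln}
$\av{|X_Q|}\le C(\ell/k)^c\,k^2\pi(k')/s(\ell)$.
\end{lemma}

\begin{proof}
Put $J=(k/\ell)^{1/4}$, $n=s(k)/s(\ell)$ and $q=\pi(k')/\pi(k)$. Since $\av{Y_b^2}\le C\pi(k')/\pi(\ell)$, the pairs of blocks within distance $4J^2r$ contribute at most $CJ^4nq$ to $\av{X_Q^2}$.

For two blocks at a larger distance $d$, independence in disjoint annuli and (P2) give
\[
\Theta:=\av{T_bT_{b'};A_b\cap A_{b'}}\le C\pi(d)\pi(k')/\pi(\ell)^2 .
\]
The variable $T_bT_{b'}\one_{A_b\cap A_{b'}}$ increases when cells turn black. By Harris' inequality, the colourings with no black circuit in $A(x_b;Jr,J^2r)$ contribute at most $CJ^{-a}\Theta$ to $|\av{Y_bY_{b'}}|$.

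For the other colourings, condition on the outermost such circuit $\Gamma$ and on its exterior. This determines $Y_{b'}$, because either $\Gamma\subset G$, or $\Gamma$ and its whole interior lie in one hole. In the second case $Y_b=0$. In the first case (\ref{mean}) applies with the interior of $\Gamma$ in place of $\Omega$. Altogether $|\av{Y_bY_{b'}}|\le CJ^{-a/2}\Theta$.

Summing over pairs with (\ref{growth}), we get
\[
\av{X_Q^2}\le Cqn^2\bigl(J^4/n+J^{-a/2}\bigr)\le Cqn^2(\ell/k)^c .
\]
Also $P(X_Q\ne0)\le Cq$. The Cauchy--Schwarz inequality gives the result, since $qn=k^2\pi(k')/s(\ell)$.
\end{proof}

For $k''\ge k'$, let $G^\pm$ and $F^\pm(x)$ be defined in the same box $\Omega$ at the levels $p^\pm(k'')$. Then $G^-\subset G\subset G^+$ and $F^+(x)\subset F(x)\subset F^-(x)$. Put
\[
\Delta_Q=\sum_{x\in Q}\left[\frac{|F^-(x)|-|F^+(x)|}{m^2}+\frac{\one_{x\in G^+\setminus G^-}}{s(\ell)}\right].
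\]

\begin{lemma}
\label{stable}
$\av{\Delta_Q}\le C(k'/k'')^a(k'/\ell)^3\,k^2\pi(k')/s(\ell)$.
\end{lemma}

\begin{proof}
We count pivotal cells as in Ref.~\cite{kesten}. Let $x\in Q$ and $y\in\Omega$. The monotone event $y\in F(x)$ says that some interface loop surrounds both $x$ and $y$. Let $v\in\Omega$ be at distance $n$ from $\{x,y\}$ and at distance $d$ from the complement of $\Omega$.

The interfaces leaving the corners of the hexagon $v$ form at most three arcs, which do not depend on the colour of $v$. Suppose that at most one arc leaves $B(v,n/2)$. Then changing the colour of $v$ alters the loops only inside this box, and it alters no winding number about $x$ or $y$. So a pivotal cell has four interfaces, and hence four alternating arms, to distance $n/2$.

If $d\ge n/8$, this has probability at most $C\pi_4(n)$. If $d<n/8$, the two white arms lie in $\Omega$. So does one of the black arms, because $B(v,n/2)\setminus\Omega$ is connected. The probability is then at most $C\pi_4(d)(d/n)^2$ by (P3). The cells with $n$ in a dyadic range therefore contribute at most
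\[
Cn^2\pi_4(n)+Cn\sum_{d\le n}\pi_4(d)(d/n)^2\le Cn^2\pi_4(n)
\]
to the mean number of pivotal cells. The total is at most $Ck'^2\pi_4(k')$, at every level between $p^-(k'')$ and $p^+(k'')$. Russo's formula and (P3) give
\[
P\bigl(y\in F^-(x)\setminus F^+(x)\bigr)\le Cw(k'')k'^2\pi_4(k')\le C(k'/k'')^a .
\]

When $y=x$, pivotality also requires a black arm from $x$ to distance $\min(n/3,k'/2)$ and, if $4n<k'$, a black crossing of $A(x;2n,k'/2)$. These use cells outside $B(v,n/2)$ and contribute a factor $C\pi(k')$. Thus $P(x\in G^+\setminus G^-)\le C(k'/k'')^a\pi(k')$. Now sum over $x$ and $y$, and use $k'^2/m^2\le C(k'/\ell)^3\pi(k')/s(\ell)$, which follows from (P2).
\end{proof}

\subsection{From holes to fragments}

Let $N_\varphi(m)=\sum_F\varphi(|F|/m)$, where the sum runs over the fragments of the disc.

\begin{proposition}
\label{main}
If $h=\xi/\ell$ is large enough, then
\[
P\bigl(U\mbox{ occurs and }|N_\varphi(m)-E\nu_\varphi(m)|>h^{-c}E/s(\ell)\bigr)\le Ch^{-c}.
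\]
\end{proposition}

\begin{proof}
Put $\sigma=a/10$ and
\[
k=\ell h^{\sigma^2},\quad k'=\ell h^{\sigma},\quad k''=\ell h^{1/2},\quad d_0=\ell h^{3/4},\quad t=\rho h^{-1/3}.
\]
Write $p^\pm=p^\pm(k'')$, so that $p^+\ge p_0$. Let $U'$ be the part of $U$ on which two further statements hold: every failed cell outside $B(o,d_0/2)$ is black at level $p^+$, and $B(o,2\Lambda\rho)$ has no black path of diameter $t$ at level $p^-$. By Lemma~\ref{dyn}, (\ref{comp}) and (P4),
\[
P(U\setminus U')\le Ce^{-ch^{1/4}}+Ch^{2/3}e^{-ch^{1/6}} .
\]

Let $F_I(x)$ be the fragment containing $x$, which is empty for $x\in I$. Divide the lattice into tiles of side $k$. Then $N_\varphi(m)-E\nu_\varphi(m)=\sum_QZ_Q$, where
\[
Z_Q=\sum_{x\in Q\cap D}\bigl[g(|F_I(x)|)-\nu_\varphi(m)\one_{x\in I}\bigr].
\]
By Markov's inequality it suffices to prove
\begin{equation}
\label{goal}
\sum_Q\av{|Z_Q|;U'}\le Ch^{-c}E/s(\ell).
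\end{equation}
The term of $x$ vanishes unless $I$ meets $B(x,C\ell)$. In particular $Z_Q=0$ unless the tile is \emph{hit}, meaning that $I$ meets $B(z,2k)$. Only tiles in $B(o,2\Lambda\rho)$ need be considered.

\emph{Tiles near the impact or the rim.} These are the tiles with $|z-o|\le d_0$ or $B(z,k')\not\subset D$. By Lemma~\ref{hit}, the term of $x$ has mean absolute value at most $C\pi(d(x))/s(\ell)$ on $U$. Over the tiles near $o$, the sum of $\pi(d(x))$ is at most $Cs(d_0)\le Ch^{-3/8}E$. The remaining rim tiles contain at most $C\rho k'$ cells of $D$, and there the sum is at most $C\rho k'\pi(d_0)\le Ch^{\sigma-7/8}E$. Both contributions satisfy (\ref{goal}).

From now on we consider only the other tiles. For their centres, (\ref{sum}) gives
\begin{equation}
\label{tiles}
\sum_z\pi(d(z))\le CE/k^2 .
\end{equation}

\emph{Bad tiles.} Call a hit tile \emph{bad} if an incomplete $p^-$-cluster meets $B(z,k')$, or if $A(z;2k,k')$ has no black circuit at level $p^-$.

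On $U'$ there are at most six incomplete clusters, each of diameter at most $2t$. So the number of bad tiles of the first kind is at most
\[
C(t/k)^2\le Ch^{-1/6}E/s(k),
\]
where we used $\pi(\xi)/\pi(k)\ge ch^{-1/2}$. For a bad tile of the second kind, on $U'$, the event $H(z,k')$ occurs and a black path crosses $A(z;2k,k')$ at level $p^+$. By independence and Harris' inequality the probability is at most $C(k/k')^a\pi(d(z))/\pi(k)$. By (\ref{tiles}), the mean number of all bad tiles on $U'$ is thus at most $C\eta E/s(k)$, with $\eta=h^{-1/6}+(k/k')^a$.

Let $T_Q=1+V_Q/s(k)$, where $V_Q$ counts the cells of $Q$ with a black arm of length $k$ at level $p^+$. On $U'$ every failed cell of $Q$ has such an arm, so $|Z_Q|\le C(k/\ell)^2T_Q$. The variable $T_Q$ is independent of $H(z,2k)$. By (\ref{second}) and (\ref{tiles}), the sum of $T_Q^2$ over the hit tiles has mean at most $CE/s(k)$ on $U'$. By the Cauchy--Schwarz inequality, the bad tiles contribute at most
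\[
C(k/\ell)^2\eta^{1/2}E/s(k)\le C\bigl(h^{2\sigma^2-1/12}+h^{-2\sigma^2}\bigr)E/s(\ell).
\]
This satisfies (\ref{goal}), because $\sigma\le1/10$.

\emph{Good tiles.} Suppose that $U'$ occurs and that $Q$ is hit but not bad. Put $\Omega=B(z,k')$, and let $\Gamma$ be a black circuit in $A(z;2k,k')$ at level $p^-$. The damage joins $B(z,2k)$ to $o\notin\Omega$, so it meets $\Gamma$. The $p^-$-cluster of $\Gamma$ is not incomplete, and is therefore contained in $I$. Hence $I$ contains $\Gamma$ and every cell of $G^-$ inside $\Gamma$.

On the other hand, every failed cell of $\Omega$ is joined to the exterior of $\Omega$ by failed cells, so it belongs to $G^+$. For $x\in Q$ it follows that
\[
\one_{x\in G^-}\le\one_{x\in I}\le\one_{x\in G^+},\qquad F^+(x)\subset F_I(x)\subset F^-(x).
\]
The critical objects $G$ and $F(x)$ lie between the same bounds. Therefore $|Z_Q|\le|X_Q|+C\Delta_Q$.

The right side depends only on the strengths in $\Omega$, so it is independent of $H(z,k')$. By Lemmas~\ref{hit}, \ref{lln} and \ref{stable} and by (\ref{tiles}), the good tiles contribute at most
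\[
C\bigl[(\ell/k)^c+(k'/k'')^a(k'/\ell)^3\bigr]\frac E{s(\ell)}\le C\bigl[h^{-c\sigma^2}+h^{-a/10}\bigr]\frac E{s(\ell)} .
\]
This completes the proof of (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mass}]
Equation (\ref{rv}) was proved in Lemma~\ref{nu}. Using it, choose $\lambda>1$ and $m_0$ so that $\nu(m/\lambda^2)\le(1+\eps)\nu(\lambda^2m)$ for $m\ge m_0$. This remains true when $\lambda$ is reduced, so we may also assume $\lambda^2<1+1/m_0$.

Take $\varphi(t)=\max(0,1-|\ln t|/\ln\lambda)$. The functions $\varphi(t/\lambda^j)$, $j\in\mathbb Z$, sum to one. For $i\ge0$ put $S_i=\sum_{j\ge i}N_\varphi(\lambda^j)$ and $\bar S_i=\sum_{j\ge i}\nu_\varphi(\lambda^j)$. Then
\begin{equation}
\label{sandwich}
N(\lambda^i)\le S_i\le N(\lambda^{i-1}),\qquad \nu(\lambda^i)\le\bar S_i\le\nu(\lambda^{i-1}).
\end{equation}

Let $n$ be the last index with $\lambda^n\le\delta_1\xi^2$. The failure probabilities in Proposition~\ref{main} for $m=1,\lambda,\dots,\lambda^n$ are bounded by a geometric series with sum at most $C\delta_1^c$. By (\ref{tail}), $N(\lambda^n)\le CE\nu(\lambda^n)$ on $U$, except with probability $\eps$, and $C$ does not depend on $\delta_1$. So for small $\delta_1$, with probability at least $1-3\eps$,
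\[
|S_i-E\bar S_i|\le C\delta_1^cE\nu(\lambda^i)+CE\nu(\lambda^n)\qquad\mbox{for all }0\le i\le n .
\]
Choose first $\delta_1$ and then $\delta/\delta_1$ small. The right side is then at most $\eps E\bar S_i$ whenever $\lambda^{i-2}\le\delta\xi^2$.

Let $m\le\delta\xi^2$ be an integer, with $\lambda^i\le m<\lambda^{i+1}$. If $m\le m_0$, then $\lambda^{i-1}>m-1$, and (\ref{sandwich}) gives $N(m)=S_i$ and $\nu(m)=\bar S_i$. If $m>m_0$, then $S_{i+2}\le N(m)\le S_i$, and both $\bar S_{i+2}$ and $\bar S_i$ are within a factor $1+\eps$ of $\nu(m)$. In either case $|N(m)/(E\nu(m))-1|\le3\eps$.

Finally, take $\delta<\xi_0^{-2}$, so that there is nothing to prove when $\xi<\xi_0$, and rename $\eps$.
\end{proof}

\section{Conclusions}

We have solved a cell model of a disc in which the damage spreads from the point of impact along the weakest cells. Below the cut-off, the number of fragments of a given mass is the dissipated energy times a function of the mass alone, with exponent $187/96$. The power law is not tied to the critical energy. What distinguishes $E_c$ is that the cut-off reaches the size of the disc there. Above $E_c$ the cut-off recedes and takes Mott's form.

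Two of the results can be compared with Ref.~\cite{behera} without any fitting. The exponent $1.948$ is close to the measured values $1.92$ and $1.93$, and it shows how an exponent slightly below $2$ can be exact and independent of size. The critical energies reported for $R=30$\,cm and $R=20$\,cm have the ratio $3.3/1.6=2.06$. If the fraction spent on cracking is the same for both radii, this should be compared with $1.5^{91/48}=2.16$, whereas a constant specific energy gives $2.25$. Two small radii cannot establish that the two models belong to the same class, and we do not claim this.

There are also clear differences. The present model has no elastic waves, so it produces neither radial and transverse cracks nor fragment velocities. Its asymptotic law (\ref{beta}) for the largest fragment is far steeper than the power $0.45$--$0.49$ of the excess imparted energy fitted in Ref.~\cite{behera}. Whether elastic dynamics preserves the exponents $187/96$ and $91/48$ remains open. Theorem~\ref{mass} suggests a direct test: plots of $N(m)$ divided by the dissipated energy should coincide below the cut-off for all energies and radii.

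\end{document}
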